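\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qu}[thm]{Question}

\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title[Diffeomorphisms of the disc and the sphere]{The homology of diffeomorphism groups of the disc and the sphere: an elementary proof of Bowden's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bowden answered a question of Morita on secondary characteristic classes of flat surface bundles by comparing the low-degree homology of the discrete diffeomorphism groups of the disc and the sphere. We give a short proof of this comparison, with integer coefficients. It uses neither the Mather--Thurston theorem nor the homological fragmentation theorem.
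\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_g$ be a closed oriented surface of genus $g$ and let $\Diff^\delta_+(\Sigma_g)$ be its group of smooth orientation-preserving diffeomorphisms, with the discrete topology. A flat $\Sigma_g$-bundle over a closed oriented $3$-manifold carries a foliation of codimension two, whose secondary classes $u_1c_2$ and $u_1c_1^2$ can be integrated over the total space. Morita asked the following.

\begin{qu}[\cite{Mor}, Problem 12.1]\label{question}
Does the resulting homomorphism
\[H_3(\Diff^\delta_+(\Sigma_g),\Z)\to\R^2\]
attain every value, whatever the genus?
\end{qu}

The case $g=0$ is a theorem of Rasmussen \cite{Ras}. Bowden \cite{Bow} reduced the general case to this one by showing that the relevant classes on the sphere come from a disc, which can then be placed in any surface. We give a new proof of his comparison theorem. Write $\Diff_c(D^2)$ for the group of diffeomorphisms supported in the interior of the closed disc $D^2$.

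\begin{thm}\label{main}
For any closed disc $D^2\subset S^2$, the map
\[H_k(\Diff^\delta_c(D^2),\Z)\to H_k(\Diff^\delta_+(S^2),\Z)\]
is bijective for $k\le 1$, injective with cokernel $\Z/2$ for $k=2$, and surjective for $k=3$. In particular, with rational coefficients it is bijective for $0\le k\le 2$ and surjective for $k=3$.
\end{thm}

The last sentence is Theorem 2 of \cite{Bow}. The proof there passes to the homotopy fibre $B\overline{G}$ of $BG^\delta\to BG$. It then applies the homological fragmentation theorem and a \v{C}ech spectral sequence, both taken from Haller's thesis \cite{Hal}. Nariman \cite{Nar} later shortened the answer to Question \ref{question} by using the Mather--Thurston theorem \cite{Thu} and the $3$-connectivity of Haefliger's space $B\overline{\Gamma}_2$. Either method also yields the integral statement, so what is new here is the proof. The stability theorem in \cite{Bow}, which was extended to all degrees in \cite{Nar}, is a separate result and we do not revisit it.

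Our proof uses only the homology of discrete groups. We let $\Diff_+(S^2)$ act on tuples of germs of discs. In the spectral sequence of this action, one row is computed with Dehn twists. The only other thing needed is that the second homology of the diffeomorphism group of an annulus comes from a disc, and we prove this by splitting a central extension. All that remains of fragmentation is one formula, which writes a small diffeomorphism of the annulus as a product of two factors. Like the earlier proofs, ours uses Thurston's perfectness theorem and classical facts about isotopies of surfaces.

The complex of germs is borrowed from Monod and Nariman \cite{MN}, who used it for the bounded cohomology of diffeomorphism groups of spheres. The argument for the annulus is close in spirit to Henriques' description of loop groups and of the universal cover of $\Diff_+(S^1)$ as colimits \cite{Hen}. It includes the classical monodromy argument for extending a local homomorphism \cite[Ch.~II]{Che}.

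\section{Results on the disc and the annulus}

Surfaces in this section are oriented and have no boundary, and all embeddings and diffeomorphisms are smooth and preserve orientation. We write $G(M)$ for the group of compactly supported diffeomorphisms of $M$ and $G(M)^\circ$ for its identity component. Paths and homotopies in $G(M)$ are continuous for the $C^\infty$-topology and are supported in a fixed compact set. Homology always means the integral homology of the discrete group. An embedding $M\to M'$ induces a homomorphism $G(M)\to G(M')$, by extension by the identity.

We use three classical facts.

\begin{enumerate}
\item[(A)] \emph{Perfectness.} The group $G(M)^\circ$ is perfect (Thurston \cite{Thu}; see \cite{Man} for a short proof that does not involve foliation theory).
\item[(B)] \emph{Isotopy.} Let $P$ be a sphere with one, two or three punctures. Then $G(P)/G(P)^\circ$ is generated by the Dehn twists about small circles around the punctures. For one puncture this group is trivial. For two punctures it is infinite cyclic, and $G(P)^\circ$ is simply connected (\cite{Sma}, \cite{ES}, \cite[Ch.~2--3]{FM}).
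\item[(C)] \emph{The disc theorem.} If $M$ is connected, then any two embeddings of a finite disjoint union of closed discs in $M$ differ by an element of $G(M)$ (\cite[\S 8.3]{Hir}).
\end{enumerate}

By (A) we have $H_1(G(M))=H_1(G(M)/G(M)^\circ)$. By (A) and (B) the group $G(\R^2)$ is perfect.

\begin{lem}\label{iota}
If $M$ is connected, all embeddings $\R^2\to M$ induce the same map
\[\iota_M\colon H_*(G(\R^2))\to H_*(G(M)).\]
Hence $j_*\iota_M=\iota_{M'}$ for every embedding $j\colon M\to M'$ of connected surfaces.
\end{lem}

\begin{proof}
A cycle involves finitely many diffeomorphisms, so it is supported in a closed ball. By (C), its images under two embeddings are conjugate in $G(M)$. Inner automorphisms act trivially on homology.
\end{proof}

We shall also use the following standard observation.

\begin{lem}\label{unique}
Let $1\to C\to E\to K\to 1$ be a central extension. A homomorphism from a perfect group to $K$ has at most one lift to $E$.
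\end{lem}

\begin{proof}
Two lifts differ by a homomorphism to the abelian group $C$.
\end{proof}

\begin{prop}\label{annulus}
For the annulus $A=\R/\Z\times\R$, the map
\[\iota_A\colon H_2(G(\R^2))\to H_2(G(A))\]
is surjective.
\end{prop}

\begin{proof}
Put $K=G(A)$ and let $C$ be the cokernel. By the universal coefficient theorem, there is a central extension $1\to C\to E\to K\to 1$ whose class evaluates on $H_2(K)$ as the quotient map $H_2(K)\to C$. We show that this extension splits. The quotient map is then zero, so $C=0$.

Write points of $A$ as $z=(x,y)$, and let $|x|$ be the distance from $x$ to $0$ in $\R/\Z$. Consider the open discs
\[U=\{x\ne 0\},\qquad V=\{x\ne \tfrac12\},\qquad W=\{|x|>\tfrac1{10}\}\subset U.\]
Since $G(U)$ is perfect, $H^2(G(U),C)=\mathrm{Hom}(H_2(G(U)),C)$. By Lemma \ref{iota} and the definition of $C$, the extension therefore has a splitting $s_U$ over $G(U)$. Likewise it has a splitting $s_V$ over $G(V)$.

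The set $U\cap V$ is a disjoint union of two discs, so the group
\[G(U)\cap G(V)=G(U\cap V)\cong G(\R^2)\times G(\R^2)\]
is perfect. By Lemma \ref{unique}, $s_U$ and $s_V$ agree on it. Hence
\[s(uv)=s_U(u)\,s_V(v)\qquad (u\in G(U),\ v\in G(V))\]
is a well-defined section over the set $G(U)G(V)$.

\smallskip
\emph{Step 1: $s$ is multiplicative near the identity.}
Fix a smooth function $\lambda\colon A\to[0,1]$, depending only on $x$, which equals $1$ for $|x|\le\frac14$ and vanishes near $x=\frac12$. Let $N\subset K$ be the $C^1$-neighbourhood of the identity consisting of those $g(z)=z+\xi(z)$ for which $\xi\colon A\to\R^2$ satisfies $|\xi|<\frac1{10}$ and $\|D(\lambda\xi)\|<1$. For $g\in N$ put
\[v(z)=z+\lambda(z)\xi(z),\qquad u=gv^{-1}.\]
The bound on the derivative makes $v$ a diffeomorphism, and $v\in G(V)$. It moves points by less than $\frac1{10}$, so $v(W)\subset U$. It agrees with $g$ on $\{|x|\le\frac14\}$, so $u$ is the identity on $\{|x|\le\frac14-\frac1{10}\}$. Thus $u\in G(W)$, and $g=uv$ lies in the domain of $s$.

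Lemma \ref{unique}, applied to the homomorphism $f\mapsto vfv^{-1}$ on $G(W)$, gives
\[s_U(vfv^{-1})=s_V(v)\,s_U(f)\,s_V(v)^{-1}\qquad(f\in G(W)).\]
If $g'=u'v'$ is a second element of $N$, factored in the same way, then $gg'=(u\cdot vu'v^{-1})(vv')$ lies in $G(U)G(V)$, and
\begin{equation}\label{local}
s(gg')=s_U(u)\,s_U(vu'v^{-1})\,s_V(v)\,s_V(v')=s(g)\,s(g').
\end{equation}

\emph{Step 2: a splitting over $K^\circ$.}
Call a subset of $K$ \emph{small} if $gh^{-1}\in N$ for any two of its elements. Given a path $g_t$ from the identity to $g$, choose $0=t_0<\dots<t_n=1$ so that each subinterval has small image, and put
\[S(g)=s(g_{t_n}g_{t_{n-1}}^{-1})\cdots s(g_{t_1}g_{t_0}^{-1}).\]
By \eqref{local}, inserting a point in the subdivision does not change this product. Nor does a homotopy of the path with fixed ends. Indeed, cut the homotopy into squares with small image; by \eqref{local}, the two routes between opposite corners of each square give the same product. Since $K^\circ$ is simply connected, $S(g)$ depends only on $g$, and it clearly projects to $g$. Following a path to $h$ by the path $g_th$ shows that $S(gh)=S(g)S(h)$.

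\smallskip
\emph{Step 3: a splitting over $K$.}
By (B) we have $K=K^\circ\rtimes\langle\tau\rangle$, where $\tau$ is a Dehn twist and $\langle\tau\rangle\cong\Z$. Choose any lift $\tilde\tau\in E$ of $\tau$. Since $K^\circ$ is perfect, Lemma \ref{unique} gives $S(\tau f\tau^{-1})=\tilde\tau S(f)\tilde\tau^{-1}$ for $f\in K^\circ$. So $f\tau^n\mapsto S(f)\tilde\tau^n$ is a splitting over $K$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G=G(S^2)$. The interior of $D^2$ is diffeomorphic to $\R^2$, so by Lemma \ref{iota} the map in the theorem is $\iota_{S^2}$.

Let $X_p$ be the set of tuples $(\phi_0,\dots,\phi_p)$ of germs at $0$ of embeddings $\R^2\to S^2$ whose centres $\phi_j(0)$ are distinct. With the usual boundary $\sum_i(-1)^i\partial_i$, where $\partial_i$ omits $\phi_i$, the complex $\Z X_*$ is a resolution of $\Z$. Indeed, a cycle involves finitely many centres, so it can be coned off to a germ with a new centre.

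Fix germs $\phi_0,\phi_1,\dots$ with distinct centres $a_0,a_1,\dots$, and put
\[P_p=S^2\setminus\{a_0,\dots,a_p\}.\]
By (C), the group $G$ acts transitively on $X_p$. The stabiliser of $(\phi_0,\dots,\phi_p)$ consists of the diffeomorphisms that are the identity near $a_0,\dots,a_p$, so it is $G(P_p)$. The spectral sequence of the action \cite[VII.7--8]{Bro} is therefore
\[E^1_{p,q}=H_q(G(P_p))\ \Longrightarrow\ H_{p+q}(G).\]
Since $P_0\cong\R^2$, its edge map $E^1_{0,q}\to H_q(G)$ is $\iota_{S^2}$. Its first differential is $d=\sum_{i=0}^p(-1)^i(e_i)_*$, where $e_i\colon P_p\to P_{p-1}$ is the restriction of an element of $G$ carrying $\partial_i(\phi_0,\dots,\phi_p)$ to $(\phi_0,\dots,\phi_{p-1})$. Thus $e_i$ fills in the $i$-th puncture and renumbers the others in order. Lemma \ref{iota} gives
\begin{equation}\label{parity}
d\circ\iota_{P_p}=\begin{cases}0&\text{for $p$ odd,}\\ \iota_{P_{p-1}}&\text{for $p>0$ even.}\end{cases}
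\end{equation}

\emph{The row $q=0$.} Every term is $\Z$, so \eqref{parity} gives $E^2_{0,0}=\Z$ and $E^2_{p,0}=0$ for $p>0$.

\smallskip
\emph{The row $q=1$.} Let $\tau_j\in H_1(G(P_p))$ be the class of the right-handed Dehn twist about a small circle around $a_j$. By (A) and (B):
\begin{itemize}
\item $E^1_{0,1}=0$;
\item $E^1_{1,1}$ is infinite cyclic, generated by $\tau:=\tau_0=\tau_1$;
\item $E^1_{2,1}$ is generated by $\tau_0,\tau_1,\tau_2$.
\end{itemize}
The map $(e_i)_*$ sends $\tau_j$ to $\tau_j$ if $j<i$, to $0$ if $j=i$, and to $\tau_{j-1}$ if $j>i$. On $E^1_{2,1}$ we find
\[d\tau_0=0-\tau+\tau=0,\qquad d\tau_1=\tau-0+\tau=2\tau,\qquad d\tau_2=\tau-\tau+0=0.\]
So $E^2_{1,1}=\Z/2$, and the cycles in $E^1_{2,1}$ are generated by $\tau_0$ and $\tau_2$. Both are boundaries, because on $E^1_{3,1}$
\[d\tau_0=0-\tau_0+\tau_0-\tau_0=-\tau_0,\qquad d\tau_3=\tau_2-\tau_2+\tau_2-0=\tau_2.\]
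Hence $E^2_{2,1}=0$.

\smallskip
\emph{The row $q=2$.} The surface $P_1$ is an annulus, so $\iota_{P_1}$ maps onto $E^1_{1,2}$ by Proposition \ref{annulus}. By \eqref{parity}, the differential $E^1_{1,2}\to E^1_{0,2}$ is zero and the differential $E^1_{2,2}\to E^1_{1,2}$ is onto. Hence $E^2_{0,2}=H_2(G(P_0))$ and $E^2_{1,2}=0$.

\smallskip
In total degree at most three, the second page is thus
\[
\begin{array}{c|cccc}
q=3&*&&&\\
q=2&H_2(G(P_0))&0&&\\
q=1&0&\Z/2&0&\\
q=0&\Z&0&0&0\\ \hline
&p=0&p=1&p=2&p=3
\end{array}
\]
In total degree three only $E^2_{0,3}$ can be non-zero, so the edge map onto $H_3(G)$ is surjective. For the same reason no further differential reaches total degree two, and none can leave $E_{0,2}$ or $E_{1,1}$. This gives an exact sequence
\[0\to H_2(G(P_0))\to H_2(G)\to\Z/2\to 0.\]
Finally, $H_1(G)=0=H_1(G(P_0))$, and the case $k=0$ is trivial. The rational statement follows on tensoring with $\Q$.
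\end{proof}

Question \ref{question} is now answered by the reduction used in \cite{Bow}.

\begin{cor}[Bowden]
For every $g\ge0$, the homomorphism
\[H_3(\Diff^\delta_+(\Sigma_g),\Z)\to\R^2\]
given by $u_1c_2$ and $u_1c_1^2$ is surjective.
\end{cor}

\begin{proof}
We first check that its composite with $\iota_{\Sigma_g}$ does not depend on $g$. Represent a class in $H_3(G(\R^2))$ by a flat bundle over a closed oriented $3$-manifold $Y$. The holonomy is supported in the interior of some closed ball $B$. The associated $\Sigma_g$-bundle is then the union of a flat $B$-bundle and the product $Y\times(\Sigma_g\setminus\operatorname{int}B)$.

The two classes are represented by $5$-forms built locally from a Bott connection and a metric connection on the vertical tangent bundle. Choose these connections on the $B$-bundle, once and for all, to be Euclidean near its boundary. Extend both by the Levi-Civita connection of a metric on $\Sigma_g$ that is Euclidean near $B$. On the product piece the $5$-forms are pulled back from a surface, so they vanish. The integrals therefore depend only on the $B$-bundle.

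For $g=0$ the composite is surjective, by Theorem \ref{main} and Rasmussen's theorem. So it is surjective for every $g$.
\end{proof}

\end{document}
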